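# Cocycles, Spin-Statistics and Hermiticity for Bosonized World-Sheet Fermions

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We solve the cocycle consistency conditions for every heterotic string model of Kawai-Lewellen-Tye type. For Ramond and Neveu-Schwarz boundary conditions we prove that the usual matrix of signs can always be chosen to give the canonical spin-statistics relation, as conjectured by Pasquinucci and Roland. For twists whose order does not divide four a consistent matrix of signs need not exist, but an explicit matrix of odd integers always does. The resulting fermions and spin fields close under hermitean conjugation if the number of time directions is 1 modulo 4, and no choice of cocycles achieves this otherwise.

---

**1.** The heterotic string models of Kawai, Lewellen and Tye (KLT) [1] are built from free world-sheet fermions, and their space-time fermions are created by spin fields. To compute with these one bosonizes. Each exponential must then be dressed with a cocycle operator, and the standard cocycles [2] are specified by a triangular matrix $Y$ of signs. These signs are constrained [3]: the BRST current must have well-defined statistics, while the picture changing operator and the Kač-Moody currents must be bosonic with respect to all vertex operators.

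Pasquinucci and Roland showed in ref. [4] that in Minkowski space-time any solution of these constraints makes the bosonized fermions compatible with hermitean conjugation. They extended this to spin fields in ref. [5]. They also found a defect in Euclidean space-time which they saw no way to remove. Their result presupposes that a solution exists, and ref. [3] exhibits one for a particular model. Their later proof of CPT invariance [6] needs more, namely that vertex operators of space-time fermions anti-commute and that all other pairs commute. They conjectured that the GSO conditions always allow such a choice of cocycles, and verified this in an example.

Part of the answer is classical. The charges surviving the GSO projection form an integral lattice [7], and any integral lattice carries a cocycle with the desired statistics [8]. However, this lattice does not contain the charges of the world-sheet fermions themselves. The bosonization of refs. [2-6] requires one matrix that serves both sets of charges, and requires its entries to be $\pm1$.

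In this letter we remove the existence assumption and determine the signatures in which the prescription works. Section 2 reviews the set-up. In section 3 we give a solution in odd integers for every model, and show that signs are not always enough. In section 4 we prove that they are enough for all models with Ramond (R) and Neveu-Schwarz (NS) boundary conditions. Section 5 treats hermitean conjugation.

**2.** We use the Lorentz covariant formulation in an even number $D\le 10$ of dimensions. Bosonizing the complex fermions and the superghosts gives $n=42-2D$ scalars $\Phi_L$, so that $n=34$ for $D=4$. The superghost has the label $L=n$. We write $\mathcal S$ for the set of labels of the space-time fermions and the superghost, and $e_L$ for the unit vectors. The inner product of charge vectors is
$$A\cdot B=\sum_L\sigma_LA_LB_L\ ,\tag{1}$$
with $\sigma_L=-1$ for the right-moving fermions and $\sigma_L=+1$ for the left-movers and the superghost.

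A model is specified by rational vectors $W_i$ and numbers $k_{ij}$. Modulo $\mathbb Z^n$ the $W_i$ generate a direct product $\prod_i\mathbb Z_{M_i}$, and we call the least common multiple $M$ of the $M_i$ the *order* of the model. All space-time fermions have the same entry $s_i\in\{0,\frac12\}$ in $W_i$, and we give the superghost the entry $-s_i$. The inner products are then those of the light-cone formulation. The vector $W_0$ has all entries $\pm\frac12$. The internal right-movers have entries $0$ or $\frac12$, which add up to $s_i$ modulo 1 in each triplet of the supercurrent. The KLT conditions are, modulo 1,
$$k_{ij}+k_{ji}\equiv W_i\cdot W_j\ ,\qquad M_jk_{ij}\equiv0\ ,\qquad k_{ii}+k_{i0}+s_i\equiv\tfrac12W_i^2\ .\tag{2}$$

Before the GSO projection the charges fill the lattice $\Gamma$ of vectors $A=w+N$, with $w=\sum_im_iW_i$ and $m_i$, $N$ integer. (Our $m_0$ is shifted by one unit from that of ref. [3].) In terms of these charges the GSO conditions, eq. (1.9) of ref. [3], select the sublattice
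$$\Lambda=\Big\{A\in\Gamma:\ W_i\cdot A\equiv\sum_jk_{ij}m_j \bmod 1\ \text{ for all } i\Big\}\ .\tag{3}$$
Every sector contains points of $\Lambda$. Indeed, eq. (3) asks that $W_i\cdot N\equiv-\sum_jk_{ji}m_j$, the right-hand side is a multiple of $1/M_i$, and the $W_i$ are independent. Thus $\Gamma=\Lambda+\mathbb Z^n$.

We shall need the known properties [7]
$$A\cdot B\in\mathbb Z\ ,\qquad A^2\equiv2A_n \bmod 2\qquad (A,B\in\Lambda)\ .\tag{4}$$
The first follows by inserting eqs. (2) and (3) into $A\cdot A'=w\cdot A'+w'\cdot A-w\cdot w'+N\cdot N'$. For the second write $\frac12A^2=w\cdot A-\frac12w^2+\frac12N^2$. Modulo 1,
$$w\cdot A-\tfrac12w^2\equiv-\sum_im_i^2(k_{i0}+s_i)\ ,\qquad \tfrac12N^2\equiv W_0\cdot N\equiv-\sum_im_ik_{i0}\ .$$
Since $2k_{i0}$ and $2s_i$ are integers, the sum is $\sum_im_is_i\equiv A_n$. So $A^2$ is odd precisely for the space-time fermions.

The bosonized fermions are $\Psi^\pm_L=e^{\pm\Phi_L}C_L^{\pm1}$, where
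$$C_L=\exp\{i\pi(YJ)_L+i\pi\chi_LN_{\rm gh}\}\ .\tag{5}$$
Here $J_L$ is the number operator, $[J_L,\Phi_K]=\delta_{LK}$, and $Y$ is strictly lower triangular. The integer-valued ghost number $N_{\rm gh}$ assigns odd charge to each of $b,c,\bar b,\bar c,\eta,\xi$. The fermions anti-commute with each other and with these ghosts when the $Y_{KL}$ with $K>L$ and the $\chi_L$ are odd integers. Ref. [4] takes $Y_{KL}=\pm1$. The spin fields are
$$S_A=\prod_Le^{A_L\Phi_L}C_L^{A_L}=e^{A\Phi}\,e^{i\pi A^TYJ}\,e^{i\pi\chi(A)N_{\rm gh}}\ ,\tag{6}$$
with $A\Phi=\sum_LA_L\Phi_L$ and $\chi(A)=\sum_L\chi_LA_L$. Their exchange relation is
$$S_B(z)S_A(w)=e^{i\pi B^T\tilde YA}\,S_A(w)S_B(z)\ ,\qquad \tilde Y=Z-\epsilon\sigma\ ,\qquad Z=Y-Y^T\ ,\tag{7}$$
where $\epsilon=\pm1$ fixes the path along which the points are exchanged. We write $Z(A,B)=A^TZB$ and $\varphi_K[A]=(\tilde YA)_K$. An antisymmetric $Z$ determines $Y$ for any ordering of the fermions, so the ordering will not matter until section 5.

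We call the cocycles *canonical* if, for all $A,B\in\Lambda$,
$$Z(A,B)\equiv A\cdot B+A^2B^2\ ,\qquad\chi(A)\equiv A^2\qquad \bmod 2\ .\tag{8}$$
Consider an operator made of $S_A$ with $A\in\Lambda$, of derivatives of the scalars, of the fields $X^\mu$, and of $g$ anti-commuting ghosts. By eqs. (7) and (8), such operators commute or anti-commute according to the grading $A^2+g$ modulo 2. Physical vertex operators have even $g$, so by eq. (4) they obey the canonical spin-statistics relation.

All the constraints recalled in section 1 follow as well. The terms of the picture changing operator carry the charges $0$, $2e_n$, $e_n\pm e_K$ with $K\in\mathcal S\setminus\{n\}$, and $e_n\pm e_a\pm e_b\pm e_c$ with $(a,b,c)$ a triplet. These lie in $\Lambda$, have even norm, and occur with even $g$. The same holds for the Kač-Moody currents. The terms of the BRST current carry the same charges with odd $g$.

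In particular $e_K\pm e_{K'}$ is an even vector of $\Lambda$ for $K,K'\in\mathcal S$, so that $\varphi_K[A]\pm\varphi_{K'}[A]$ is even for $A\in\Lambda$. Hence
$$\varphi_K[A]\in\mathbb Z\ ,\qquad\varphi_K[A]\equiv\varphi_{K'}[A] \bmod 2\qquad(K,K'\in\mathcal S)\ .\tag{9}$$
Eq. (9) also holds on $\mathbb Z^n$, and therefore on all of $\Gamma$. This is the condition assumed in ref. [4].

**3.** We first allow the entries of $Y$ and $\chi$ to be arbitrary odd integers.

**(I)** *Every KLT model has canonical cocycles of the form (5) with odd integer entries.*

The idea is to write the standard lattice cocycle [8] in a basis adapted to $\mathbb Z^n$ and $\Lambda$ at once. By the Smith normal form there is a basis $v_1,\dots,v_n$ of $\mathbb Z^n$ such that the vectors $v_a'=(\nu_a/d_a)v_a$ are a basis of $\Lambda$, with $\nu_a$ and $d_a$ coprime integers. Since $v_a'^2$ is an integer, $v_a^2=d_a^2u_a$ with $u_a$ integer. Define a linear form $\chi$ and an antisymmetric form $Z$ by
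$$\chi(v_a)=d_au_a\ ,\qquad Z(v_a,v_b)=v_a\cdot v_b+\chi(v_a)\chi(v_b)\quad(a<b)\ .\tag{10}$$
Modulo 2 we have $\chi(v_a)\equiv v_a^2$ and $\chi(v_a')=\nu_au_a\equiv v_a'^2$. The norm modulo 2 is additive on an integral lattice, so $\chi(A)\equiv A^2$ on both $\mathbb Z^n$ and $\Lambda$.

The second equation in (10) is homogeneous, so it holds for the $v_a'$ too. On either basis, $Z(A,B)$ and $A\cdot B+\chi(A)\chi(B)$ are therefore integers which are equal for $a<b$, opposite for $a>b$, and both even for $a=b$. By bilinearity eq. (8) holds on $\Lambda$ and on $\mathbb Z^n$. Evaluated on unit vectors, it says that $\chi_L$ and $Z_{KL}$ with $K\ne L$ are odd. This proves (I).

The odd integers cannot in general be replaced by signs. The simplest example is the four-dimensional model generated by $W_0$ and the left-moving twist $W_1=(\frac15,\frac25,0,\dots,0)$, with $k_{00}=0$, $k_{01}=\frac45$, $k_{10}=\frac12$ and $k_{11}=\frac35$. In the twisted sector $\varphi_{34}[A]\equiv\pm\frac15\pm\frac25$ modulo 1, which is never an integer. More generally:

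**(II)** *For every positive integer $q$ not dividing 4 there is a four-dimensional KLT model of order ${\rm lcm}(2,q)$ in which no matrix of signs satisfies eq. (9).*

By Lagrange's four-square theorem there is an integer quaternion of norm $2q-1$. Multiplication by it is an integer $4\times4$ matrix $G$ with $GG^T=G^TG=(2q-1)\mathbf 1$. Let $G_i$ be its rows. Add to $W_0$ four vectors supported on eight left-movers,
$$W_i=\frac1q\,(e_i,\,G_i,\,0,\dots,0)\ ,\qquad i=1,\dots,4\ ,\tag{11}$$
where $e_i$ here has four components. They are independent, have order $q$, and satisfy $W_i\cdot W_j=2\delta_{ij}/q$. The vector $qW_i$ has even norm and hence an even sum of entries, so $W_0\cdot W_i$ is a multiple of $1/q$. Eqs. (2) are then solved by $k_{ii}=1/q$ and $k_{0i}=W_0\cdot W_i$ for $i\geq1$, with all other $k_{ij}$ zero. (To reduce the entries of $W_i$ modulo 1, shift $W_i$ by an integer vector $N$ and $k_{ij}$ by $N\cdot W_j$. This preserves eqs. (2) and (3).)

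Let $(z',z'')$ be the $4+4$ signs $Y_{34,L}$ on these eight fermions. If $\varphi_{34}$ is an integer in the four sectors (11), then $Gz''=qN-z'$ for some $N\in\mathbb Z^4$. Taking norms gives
$$8(q-1)=q\,(qN^2-2N\cdot z')\ .\tag{12}$$
So $q$ divides 8. For $q=8$ the equation reads $7=8N^2-2N\cdot z'$, which is impossible. This proves (II).

In these models the factor $\exp\{-2\pi i\sum_{L\le32}Y_{34,L}J_L\}$, which ref. [4] needs to be trivial, differs from one in some sector for every choice of signs. The prescription of that paper thus requires the extension (I).

**4.** We now turn to the models of order two, where every fermion has R or NS boundary conditions. Here the conjecture of ref. [6] holds in its strict form.

**(III)** *Every KLT model with only R and NS boundary conditions has canonical cocycles with all $Y_{KL}$ ($K>L$) and all $\chi_L$ equal to $\pm1$.*

In this case $2\mathbb Z^n\subset\Lambda\subset\frac12\mathbb Z^n$. Eq. (8) depends on $\chi_L$ only modulo 4, so the $\chi_L$ of section 3 can be reduced to signs. It depends on $Z_{KL}$ modulo 8, however, and signs supply only two of the four odd residues. We shall rewrite the problem as a system of quadratic equations over $\mathbb F_2$ and show that the number of solutions is odd.

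Let $Z^0$ be the solution (10), and put $Z=Z^0+2X$ with $X$ antisymmetric. For each pair of labels, taken in a fixed order, set
$$X_{KL}=-\tfrac12(Z^0_{KL}+1)+y_{KL}\ ,\qquad y_{KL}\in\{0,1\}\ ,\tag{13}$$
so that $Z_{KL}=2y_{KL}-1$. Then $Z$ is canonical if and only if $X(A,B)$ is an integer for all $A,B\in\Lambda$.

The vectors $2A$ modulo 2 form a binary code, which is self-orthogonal by eq. (4). Let $r$ be its dimension. Choose $r$ coordinates onto which the code projects bijectively, label them $i=1,\dots,r$, and call the set of remaining labels $R$. There are vectors
$$a_i=(e_i,P_i)\in2\Lambda\ ,\qquad P_i\in\mathbb Z^R\ .\tag{14}$$
To find them, take $r$ vectors of $2\Lambda$ whose first $r$ coordinates form a matrix $U\equiv\mathbf 1$ modulo 2. Since $U^2\equiv\mathbf 1$ modulo 4, it suffices to combine them with coefficients $U_{ij}$ and subtract elements of $4\mathbb Z^n\subset2\Lambda$.

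Let $p_i$ be $P_i$ modulo 2, and let $\langle\ ,\ \rangle$ be the standard product on $\mathbb F_2^R$. Self-orthogonality reads
$$\langle p_i,p_j\rangle=\delta_{ij}\ .\tag{15}$$
Subtracting multiples of the $a_i/2$ from any $A\in\Lambda$ leaves a vector $(0,u)$. Its codeword vanishes on the first $r$ coordinates, so $u$ is integer, and eq. (4) gives $\langle u,p_j\rangle=0$ for all $j$. As $X$ is an integer matrix, it is enough to satisfy
$$X\big(a_i,(0,u)\big)\equiv0 \bmod 2\ \text{ for all such } u\ ,\qquad X(a_i,a_j)\equiv0 \bmod 4\quad(i<j)\ .\tag{16}$$

Fix the bits $y_{KL}$ with $K,L\in R$ arbitrarily. The unknowns are then the rows $y_i=(y_{iK})_{K\in R}$ and the bits $y_{ij}$ with $i<j$. The first condition in (16) has the form $\langle y_i+\lambda_i,u\rangle=0$ with a fixed vector $\lambda_i$. It is satisfied by
$$y_i=\lambda_i+\sum_{l\ne i}w_{il}\,p_l \bmod 2\ ,\tag{17}$$
for any values of the $r(r-1)$ bits $w_{il}$.

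For the second condition, write $X(a_i,a_j)=y_{ij}+b_{ij}-1$, where
$$b_{ij}=\sum_{K\in R}\big(P_{jK}\,y_{iK}-P_{iK}\,y_{jK}\big)+\text{a fixed integer}\ .\tag{18}$$
The bit $y_{ij}$ occurs in no other condition. It can be chosen correctly precisely when $b_{ij}\equiv0$ or $1$ modulo 4, that is, when
$$Q_{ij}=\binom{b_{ij}}{2}\equiv0 \bmod 2\ .\tag{19}$$

If $b=b_0+\sum_\alpha c_\alpha y_\alpha$ is an integer combination of bits, then $\binom b2$ equals $\sum_{\alpha<\beta}c_\alpha c_\beta y_\alpha y_\beta$ plus terms of lower degree. Modulo 2 the associated bilinear form is $(\sum c_\alpha y_\alpha)(\sum c_\beta y'_\beta)+\sum c_\alpha y_\alpha y'_\alpha$. Evaluating it on the directions in (17), and using eq. (15), we find
$$Q_{ij}=w_{ij}w_{ji}+T_j(w_i)+T_i(w_j)+\text{terms of degree}\le1\ ,\tag{20}$$
$$T_j(w_i)=\sum_{\substack{l<m\\ l,m\ne i}}\tau_{jlm}\,w_{il}w_{im}\ .$$
Here $\tau_{jlm}=\sum_Kp_{jK}p_{lK}p_{mK}$ for distinct indices, and $\tau_{jlm}=0$ otherwise. Note that $\tau$ is totally symmetric.

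We count the solutions of (19) by the method of Chevalley and Warning [9]. (Its use for congruences modulo prime powers is also standard [10].) Modulo 2 their number is
$$\sum_w\ \prod_{i<j}\big(1+Q_{ij}(w)\big)\ .\tag{21}$$
A monomial has a nonzero sum only if it contains every variable. The degree of the product is at most $r(r-1)$, which is the number of variables. Hence (21) equals the coefficient of $\prod_{i\ne l}w_{il}$ in
$$\prod_{i<j}\big(w_{ij}w_{ji}+T_j(w_i)+T_i(w_j)\big)\ .\tag{22}$$
Taking the first term from every factor contributes 1. We claim that every other term in the expansion contributes 0.

Consider such a term. For each $i$, let $V_i$ be the set of $j\ne i$ for which $w_{ij}w_{ji}$ was not taken. Let $O_i\subset V_i$ be the set of $j$ for which $T_j(w_i)$ was taken. The contribution factorizes over $i$, the $i$-th factor being the coefficient of $\prod_{l\in V_i}w_{il}$ in $\prod_{j\in O_i}T_j(w_i)$.

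Choose $i$ with $V_i$ non-empty. Its factor vanishes unless $|V_i|=2|O_i|$. In that case it is a sum over the ways of splitting $V_i$ into pairs labelled by $O_i$. This sum is the coefficient of $\prod_{j\in O_i}x_j$ in the Pfaffian of the alternating matrix
$$\Omega_{lm}=\sum_{j\in O_i}x_j\,\tau_{jlm}\ ,\qquad l,m\in V_i\ ,\tag{23}$$
where the $x_j$ are indeterminates over $\mathbb F_2$. But $\tau$ is symmetric and vanishes on repeated indices, so
$$\sum_{l\in O_i}x_l\,\Omega_{lm}=\sum_{j,l\in O_i}x_jx_l\,\tau_{jlm}=0\ .\tag{24}$$
Thus $\Omega$ has a nonzero null vector over the field $\mathbb F_2(x)$, and $({\rm Pf}\,\Omega)^2=\det\Omega=0$. This establishes the claim. The system (19) has an odd number of solutions, and (III) follows.

The proof shows a little more: the $\binom{n-r}2$ signs among the fermions in $R$ may be prescribed at will. For the model of ref. [3], where $r=5$, these are 406 of the 561 signs.

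**5.** Let space-time have $t$ time directions, $0\le t\le D/2$. We pair each of them with a space direction and bosonize the pair with a hermitean scalar, as in ref. [4]. Let $H\subset\mathcal S$ consist of these $t$ labels together with $n$, and place $H$ last in the ordering. Define the diagonal matrix $\theta$ by $\theta_L=+1$ for $L\in H$ and $\theta_L=-1$ otherwise. With $*$ denoting the hermitean conjugate field, the rules of ref. [4] are
$$\big(e^{A\Phi}\big)^*=e^{(\theta A)\Phi}\ ,\qquad J_L^\dagger=-\theta_LJ_L-2\delta_{Ln}\ ,\tag{25}$$
and $(-1)^{N_{\rm gh}}$ is hermitean when the $\xi$ zero mode is excluded.

We want the $\Psi^\pm_L$ to be hermitean for $L\in H$, and conjugate to each other for $L\notin H$. We also want $S_A^*$ to be a multiple of $S_{\theta A}$. For $A\in\Gamma$ the components $A_K$ with $K\in H$ are all integer or all half-odd. So $\theta A+A$ is an integer vector, and $\theta A\in\Gamma$. Let $(-1)^F=e^{2\pi iJ_n}$ be the space-time fermion parity.

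**(IV)** *Let $t$ be odd. For the cocycles of (I) or (III) and every $A\in\Gamma$,*
$$S_A^*=e^{i\pi A^TYA}\;S_{\theta A}\times\begin{cases}(-1)^F&\text{if } t\equiv3 \bmod 4\text{ and }A_n\notin\mathbb Z\ ,\\ 1&\text{otherwise}\ .\end{cases}\tag{26}$$
*In particular, for $t\equiv1$ modulo 4 all fermions and spin fields have the required conjugates.*

The vector $A+\theta A$ is supported on $H$, where it has $t+1$ integer entries of equal parity. It is therefore an even vector of $\Lambda$. It follows that $\theta$ preserves $\Lambda$, and that $S_A$ and $S_{\theta A}$ contain the same hermitean ghost factor.

The operator $J_n$ does not occur in $YJ$. Conjugating eq. (6) and restoring the order of the factors gives
$$S_A^*=e^{i\pi A^TYA}\,S_{\theta A}\,e^{i\pi A^T(Y\theta-\theta Y)J}=e^{i\pi A^TYA}\,S_{\theta A}\,\exp\Big\{-2\pi i\sum_{K\in H}A_K\,\ell_K\Big\}\ ,\tag{27}$$
where $\ell_K=\sum_{L\notin H}Y_{KL}J_L$. On a state of charge $B\in\Gamma$,
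$$\ell_K=\varphi_K[B]-\sum_{L\in H}\tilde Y_{KL}B_L\equiv(t+1)B_n \bmod 1\ ,\tag{28}$$
by eq. (9) and because all entries of $\tilde Y$ are odd. For odd $t$ the $\ell_K$ are thus integers. The last factor in (27) is then 1 if $A_n$ is an integer, and $(-1)^{\sum_K\ell_K}$ otherwise.

It remains to evaluate $\sum_K\ell_K$ modulo 2. The sum $\sum_{K\in H}\varphi_K[B]$ is even by eq. (9). Each column sum $\sum_{K\in H}\tilde Y_{KL}$ is even too, so we may replace every $B_L$ with $L\in H$ by $B_n$. The antisymmetric part of $\tilde Y$ then drops out, and
$$\sum_{K\in H}\ell_K\equiv\epsilon B_n\sum_{K\in H}\sigma_K\equiv(t-1)B_n \bmod 2\ .\tag{29}$$
This proves eq. (26).

For even $t$ the same computation gives $(\Psi^\pm_K)^*=\Psi^\pm_K(-1)^F$ when $K\in H$. At $t=0$ this is the Euclidean defect of ref. [4]. One may ask whether this factor, or the one in eq. (26), is an artefact of the form (5). It is not.

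To see this, keep the oscillator parts and eq. (25), but allow arbitrary invertible zero-mode operators $c_A$, $A\in\Gamma$, which shift $J$ by $A$ and satisfy $c_Ac_B\propto c_{A+B}$. We require only that the $c_L=c_{e_L}$ anti-commute for distinct $L$, and that $c_{-e_L}=c_L^{-1}$.

**(V)** *Suppose that the picture changing operator and the Lorentz currents are bosonic, that $c_L^\dagger=c_L^{\theta_L}$ for all $L$, and that $c_A^\dagger\propto c_{\theta A}$ for $A=(\frac12,\dots,\frac12)$. Then $t\equiv1$ modulo 4.*

This charge $A$ belongs to $\Gamma$ in every model, because of $W_0$. Put
$$c=c_A\ ,\qquad u=\prod_{K\in H}c_K\ ,\qquad u'=\prod_{L\notin H}c_L\ ,$$
and normalize $c$ so that $c^2=u'u$. By assumption $c^\dagger=\mu\,c^{-1}u$ for some number $\mu\ne0$. Define $\rho_L$ by $c_Lc=\rho_L\,c\,c_L$. Since $n$ is even, $c_L$ anti-commutes with $c^2$, so $\rho_L^2=-1$.

Conjugating the relation for $L=n$ gives $c_nc^\dagger=\rho_n\,c^\dagger c_n$. Commuting $c_n$ directly through $c^{-1}u$ gives instead the factor $(-1)^t\rho_n^{-1}$. Hence $(-1)^t=\rho_n^2=-1$, and $t$ is odd.

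Now $u$ commutes with $u'$, and we have
$$u^\dagger=\delta u\ ,\qquad u'^\dagger=u'^{-1}\ ,\qquad uc=\rho\,cu\ ,$$
with $\delta=(-1)^{t(t+1)/2}$ and $\rho=\prod_{K\in H}\rho_K=\pm1$. The identity $c^{\dagger\dagger}=c$ gives $\mu=\delta\bar\mu$. Conjugating $c^2=u'u$ gives $\mu^2=\delta\rho$. Together these imply $\rho=|\mu|^2$, so $\rho=1$.

On the other hand, let $B=\sum_{K\in H}e_K$. The field $S_B$ is a product of pairs $\Psi^+_K\Psi^+_{K'}$, each of which is a Lorentz current or occurs in the picture changing operator. It is therefore bosonic with respect to the GSO-allowed operators. It also commutes with every fermion, and hence with $S_A$. The exchange phase of $S_B$ and $S_A$ is $\rho\,(-1)^{A\cdot B}$, where $A\cdot B=(1-t)/2$. So $(t-1)/2$ is even, which proves (V).

The condition on $t$ is the one for Majorana-Weyl spinors of $SO(10-t,t)$ [11]. It is familiar from strings in exotic signatures [12], and real spin fields in signature $(5,5)$ have recently been used in ref. [13]. Reality conditions for the Minkowski superstring are analysed in ref. [14], and hermitean forms on vertex algebras of definite lattices in ref. [15]. What (IV) and (V) add is the operator statement for the fermions and spin fields of an arbitrary KLT model, together with its independence of the cocycles.

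**6.** We have shown that every KLT model can be bosonized in Minkowski space-time with the correct statistics and the correct hermiticity properties, as summarized in Tables 1 and 2. The result of ref. [4] thereby becomes unconditional for R and NS boundary conditions. It holds for all other boundary conditions once the signs are replaced by the odd integers (10). The spin-statistics hypothesis in the CPT theorem of ref. [6] is also satisfied in all these models.

| Order $M$ | Canonical matrix of signs | Canonical matrix of odd integers |
|---|---|---|
| $2$ | exists for every model | exists for every model |
| $4$ | not decided here | exists for every model |
| $6,8,10,\dots$ | does not exist for some model | exists for every model |

**Table 1:** Existence of canonical cocycles.

| Time directions | With our cocycles | Closure under conjugation |
|---|---|---|
| $t\equiv1 \bmod 4$ | no extra factor | holds |
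| $t\equiv3 \bmod 4$ | $(-1)^F$ in conjugate Ramond spin fields | impossible for any cocycles |
| $t$ even | $(-1)^F$ already in $(\Psi^\pm_K)^*$, $K\in H$ | impossible for any cocycles |

**Table 2:** Hermitean conjugation of fermions and spin fields.

We have not determined whether signs suffice for every model of order four. These models are covered by (I), so the question concerns only the size of the entries of $Y$. Models containing real fermions that cannot be paired into complex ones lie outside the formalism considered here.

### References

[1] H. Kawai, D.C. Lewellen and S.-H.H. Tye, Nucl. Phys. **B288** (1987) 1.

[2] V.A. Kostelecky, O. Lechtenfeld, W. Lerche, S. Samuel and S. Watamura, Nucl. Phys. **B288** (1987) 173.

[3] A. Pasquinucci and K. Roland, "*On the computation of one-loop amplitudes with external fermions in 4d heterotic superstrings*", hep-th/9411015.

[4] A. Pasquinucci and K. Roland, "*Bosonization of world-sheet fermions in Minkowski space-time*", hep-th/9503040.

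[5] A. Pasquinucci and K. Roland, "*On the normalization and hermiticity of amplitudes in 4D heterotic superstrings*", hep-th/9508135.

[6] A. Pasquinucci and K. Roland, "*CPT invariance of string models in a Minkowski background*", hep-th/9602026.

[7] W. Lerche, D. Lüst and A.N. Schellekens, Nucl. Phys. **B287** (1987) 477.

[8] I.B. Frenkel and V.G. Kac, Invent. Math. **62** (1980) 23; G. Segal, Commun. Math. Phys. **80** (1981) 301; P. Goddard and D. Olive, "*Algebras, lattices and strings*", in *Vertex Operators in Mathematics and Physics*, Springer, 1985.

[9] C. Chevalley, Abh. Math. Sem. Univ. Hamburg **11** (1935) 73; E. Warning, ibid. 76.

[10] S.H. Schanuel, J. Number Theory **6** (1974) 284; N. Alon, S. Friedland and G. Kalai, J. Combin. Theory **B37** (1984) 79.

[11] T. Kugo and P.K. Townsend, Nucl. Phys. **B221** (1983) 357.

[12] C.M. Hull, "*Duality and the signature of space-time*", hep-th/9807127.

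[13] J. Kaidi, "*The (5,5) string*", arXiv:2611.17275.

[14] A. Sen, "*Reality of superstring field theory action*", arXiv:1606.03455.

[15] V.G. Kac, P. Möseneder Frajria and P. Papi, "*Invariant Hermitian forms on vertex algebras*", arXiv:2008.13178.
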